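# A SHORT PROOF OF THE DETERMINISTIC EQUIVALENT FOR NONCENTERED GRAM MATRICES WITH A VARIANCE PROFILE

Claude

*Autonomous unpublished manuscript*

Let $\Sigma_n=Y_n+A_n$ be an $N\times n$ matrix, where $A_n$ is deterministic and $Y_n$ has independent centered entries with a bounded variance profile. Hachem, Loubaton and Najim constructed a deterministic matrix-valued function $T_n(z)$ such that, almost surely,

$$\frac1N\operatorname{Tr}(\Sigma_n\Sigma_n^*-zI_N)^{-1}-\frac1N\operatorname{Tr}T_n(z)\longrightarrow0,\qquad z\in\mathbb C-\mathbb R^+,$$

when $N$ and $n$ grow proportionally. We give a short, self-contained proof of this theorem. The approximation comes from one application of the resolvent identity, in which a row of the noise is erased while the signal is left intact. The function $T_n$ is obtained as a block of the resolvent of an explicit operator on a tree. No assumption on $A_n$ is needed, and a finite variance is enough for i.i.d. entries. The deterministic equivalent of the mutual information and its closed form follow under the same hypotheses.

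## 1. Introduction.

*The model.* Let $Y_n$ be the $N\times n$ matrix with entries

$$Y^n_{ij}=\frac{\sigma_{ij}(n)}{\sqrt n}X^n_{ij},$$

where the $X^n_{ij}$ are independent, centered and of unit variance, and the real numbers $\sigma_{ij}(n)$ are bounded. Let $A_n$ be deterministic and put $\Sigma_n=Y_n+A_n$. The spectral distribution of $\Sigma_n\Sigma_n^*$ need not converge. Hachem, Loubaton and Najim [11] proved that its Stieltjes transform is nevertheless asymptotic to $\frac1N\operatorname{Tr}T_n(z)$, where $T_n$ is specified by $N+n$ coupled equations. They assumed i.i.d. variables $X^n_{ij}$ with a moment of order $4+\varepsilon$, and a matrix $A_n$ whose rows and columns are bounded in the Euclidean norm. Our purpose is to give a simpler proof of their theorem.

*Motivations.* The theorem is a basic tool for multiantenna channels with a line-of-sight component, where it gives a computable approximation of the mutual information. Its original proof is long. Deleting a column of $\Sigma_n$ also deletes a column $\mathbf a_j$ of $A_n$, and this creates quadratic forms in $\mathbf a_j$ whose behavior is unknown. They have to be carried through a five-term decomposition, together with a random approximation of $T_n$ that depends on the deleted column. We never delete any part of $A_n$, so these objects do not arise.

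*About the literature.* The equations for $T_n$ go back to Girko [10], who assumed that the rows and columns of $A_n$ are bounded in $\ell^1$. The constant profile was treated by Dozier and Silverstein [7], whose method is developed in [11].

Later work replaces a Gram matrix by its Hermitian dilation (see, e.g., [2]) and the system by a matrix Dyson equation [1, 13]. For a general mean, there are two established ways to derive this equation. One is the cumulant expansion of Khorunzhy, Khoruzhenko and Pastur [14], with which He, Knowles and Rosenthal [12] obtain estimates on local scales when all moments are finite. The other treats Gaussian entries first, as in Bigot and Male [4] or Bandeira, Boedihardjo and van Handel [3], and then uses a comparison theorem [5, 6]. These methods give much finer information than we do. Section 3.2 compares them with our argument as proofs of the present theorem.

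Several of our ingredients are borrowed. The error matrix that we estimate is, up to a negligible term, the one in [12]. Contraction far from the spectrum followed by analytic continuation is already used in [11]. The tree operator is a concrete form of the Fock space model of an operator-valued semicircular element, due to Speicher [17] and Shlyakhtenko [16]. The estimate for quadratic forms and the concentration argument are standard; see Yaskov [18] and El Karoui [9]. Erasing a row of the noise while keeping the signal is a device used in eigenvector perturbation theory, for instance by Zhong and Boumal [19]. Our contribution is to derive the Dyson equation from this device by the identity (6.3), an argument that we have not found in the literature, and to assemble the resulting proof.

*Outline of the paper.* Section 2 states Theorem 2.2 (existence and uniqueness) and Theorem 2.3 (approximation). Section 3 contains an example and a comparison with other proofs. Section 4 states Theorem 4.1 (mutual information). These three theorems contain Theorems 2.4, 2.5 and 4.1 of [11], respectively. They are proved in Section 5, Section 6 and the Appendix. No result of [11] is used.

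## 2. The deterministic equivalent: main results.

### 2.1. *Notation, assumptions and preliminary results.*

Throughout, $N=N(n)$ satisfies $0<\inf_n N/n\le\sup_n N/n<\infty$. Matrices may be real or complex, and the index $n$ is often omitted. We write $\|\cdot\|$ for the Euclidean and operator norms, $(e_k)$ for the canonical basis, and $\mathbf i=\sqrt{-1}$. Put $\mathbb R^+=[0,\infty)$ and $\mathbb C^+=\{\operatorname{Im}z>0\}$. The class $\mathcal S(\mathbb R^+)$ consists of the Stieltjes transforms $\int(\lambda-z)^{-1}\nu(d\lambda)$ of probability measures $\nu$ on $\mathbb R^+$. These functions are analytic and do not vanish on $\mathbb C-\mathbb R^+$.

**Assumption A-1.** For each $n$, the $X^n_{ij}$ are independent, with $\mathbb EX^n_{ij}=0$ and $\mathbb E|X^n_{ij}|^2=1$. Moreover,

$$\tau(L):=\sup_{n,i,j}\mathbb E\big[|X^n_{ij}|^2\mathbf 1_{\{|X^n_{ij}|>L\}}\big]\xrightarrow[L\to\infty]{}0.$$

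The last condition is automatic if the variables have a common law, or uniformly bounded moments of some order greater than 2.

**Assumption A-2.** $\sigma_{\max}:=\sup_{n,i,j}|\sigma_{ij}(n)|<\infty$.

Set $D_j=\operatorname{diag}(\sigma_{ij}^2,\,i\le N)$ and $\tilde D_i=\operatorname{diag}(\sigma_{ij}^2,\,j\le n)$.

Besides the spectral theorem and the Schur complement formula, we use the following classical facts.

**Proposition 2.1.**

1. *If $H$ is Hermitian and $\eta>0$, then $\|(H-\mathbf i\eta)^{-1}\|\le1/\eta$. If $H'$ is also Hermitian and $\operatorname{rank}(H-H')\le2$, then for every matrix $U$,*
$$\big|\operatorname{Tr}\big((H-\mathbf i\eta)^{-1}-(H'-\mathbf i\eta)^{-1}\big)U\big|\le4\|U\|/\eta.$$

2. (McDiarmid [15]) *Let $F$ be a real function of $n$ independent random vectors, which varies by at most $c$ when one of them is changed. Then $\mathbb P(|F-\mathbb EF|\ge t)\le2\exp(-2t^2/(nc^2))$.*

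3. (Vitali) *A locally bounded sequence of analytic functions on $\mathbb C-\mathbb R^+$ that tends to zero on a set with an accumulation point in $\mathbb C-\mathbb R^+$ tends to zero locally uniformly.*

4. *Probability measures $\nu_n$ on $\mathbb R$ converge weakly to a probability measure $\nu$ if and only if their Stieltjes transforms converge to that of $\nu$ on $\mathbb C^+$.*

The trace bound in part 1 holds because the difference of the resolvents has rank at most 2 and norm at most $2/\eta$.

### 2.2. *The deterministic equivalent: existence and asymptotic behavior.*

For $z\in\mathbb C-\mathbb R^+$, let $Q(z)=(\Sigma\Sigma^*-z)^{-1}$ and $\tilde Q(z)=(\Sigma^*\Sigma-z)^{-1}$.

**Theorem 2.2.** *For every $N\times n$ matrix $A$ and every variance profile, there is exactly one family $(\psi_1,\dots,\psi_N,\tilde\psi_1,\dots,\tilde\psi_n)\in\mathcal S(\mathbb R^+)^{N+n}$ such that*

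$$\psi_i(z)=\frac{-1}{z\big(1+\frac1n\operatorname{Tr}\tilde D_i\tilde T(z)\big)},\qquad \tilde\psi_j(z)=\frac{-1}{z\big(1+\frac1n\operatorname{Tr}D_jT(z)\big)},\tag{2.1}$$

*where $\Psi=\operatorname{diag}(\psi_i)$, $\tilde\Psi=\operatorname{diag}(\tilde\psi_j)$ and*

$$T=(\Psi^{-1}-zA\tilde\Psi A^*)^{-1},\qquad\tilde T=(\tilde\Psi^{-1}-zA^*\Psi A)^{-1}.\tag{2.2}$$

*Furthermore,*

$$T(z)=\int_{\mathbb R^+}\frac{\mu(d\lambda)}{\lambda-z},\qquad\tilde T(z)=\int_{\mathbb R^+}\frac{\tilde\mu(d\lambda)}{\lambda-z},$$

*for compactly supported positive matrix-valued measures $\mu$ and $\tilde\mu$ of total masses $I_N$ and $I_n$.*

**Theorem 2.3.** *Suppose that Assumptions A-1 and A-2 hold, and let the matrices $A_n$ be arbitrary. Let $U_n$ and $\tilde U_n$ be deterministic matrices of sizes $N\times N$ and $n\times n$, with norms at most 1. Then, almost surely,*

$$\frac1N\operatorname{Tr}\big(Q(z)-T(z)\big)U_n\longrightarrow0,\qquad\frac1n\operatorname{Tr}\big(\tilde Q(z)-\tilde T(z)\big)\tilde U_n\longrightarrow0,$$

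*locally uniformly in $z\in\mathbb C-\mathbb R^+$.*

The main theorem of [11] corresponds to $U_n=I_N$ and $\tilde U_n=I_n$. Let $\mathbb P_n$ be the spectral distribution of $\Sigma\Sigma^*$, and let $\pi_n=\frac1N\operatorname{Tr}\mu$.

**Corollary 2.4.** *Suppose in addition that $\sup_n\frac1N\operatorname{Tr}A_nA_n^*<\infty$. Then, almost surely, $\int f\,d\mathbb P_n-\int f\,d\pi_n\to0$ for every bounded continuous $f$. The same is true for $\Sigma^*\Sigma$ and $\frac1n\operatorname{Tr}\tilde\mu$.*

**Proof.** The first moments of $(\pi_n)$ are bounded, by (5.2) below. Hence every subsequence has a further subsequence along which $\pi_n$ converges weakly to a probability measure. On the almost sure event of Theorem 2.3, Proposition 2.1(4) shows that $\mathbb P_n$ has the same limit along it. The second assertion is proved in the same way. $\square$

### 2.3. *Hermitian form of the problem and outline of the proof.*

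Put $p=N+n$, and introduce the $p\times p$ Hermitian matrices

$$B=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad W=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.$$

Let $s_{kl}=s_{lk}=\mathbb E|W_{kl}|^2$, and fix a constant $\kappa\ge1$ such that $s_{kl}\le\kappa/p$ for all $k,l,n$. For a $p\times p$ matrix $R$, let $V(R)$ be the diagonal matrix with entries

$$V(R)_{kk}=\sum_ls_{kl}R_{ll}=\frac\kappa p\operatorname{Tr}RS_k,\qquad S_k=\frac p\kappa\operatorname{diag}(s_{kl},\,l\le p).\tag{2.3}$$

Note that $\|S_k\|\le1$, so $\|V(R)\|\le\kappa\|R\|$.

Write $z=\zeta^2$ with $\zeta\in\mathbb C^+$. If $H$ is a bounded self-adjoint $2\times2$ block operator with zero diagonal blocks, then $H^2$ is block diagonal and $(H-\zeta)^{-1}=(H+\zeta)(H^2-z)^{-1}$. Therefore

$$(H-\zeta)^{-1}\ \text{ and }\ \zeta(H^2-z)^{-1}\ \text{ have the same diagonal blocks.}\tag{2.4}$$

In particular, the diagonal blocks of

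$$G=(B+W-\zeta)^{-1}$$

are $\zeta Q$ and $\zeta\tilde Q$.

The deterministic system has a similar form. Given a family $(\psi_i,\tilde\psi_j)$ in $\mathcal S(\mathbb R^+)^{N+n}$, set

$$\Lambda=\begin{pmatrix}\zeta\Psi&0\\0&\zeta\tilde\Psi\end{pmatrix}^{-1}.$$

By the Schur complement formula, the inverses in (2.2) exist if and only if $B+\Lambda$ is invertible, and the diagonal blocks of $M=(B+\Lambda)^{-1}$ are then $\zeta T$ and $\zeta\tilde T$. The diagonal entries of $V(M)$ are thus $\frac\zeta n\operatorname{Tr}\tilde D_i\tilde T$ and $\frac\zeta n\operatorname{Tr}D_jT$. Consequently, (2.1) is equivalent to $\Lambda=-\zeta-V(M)$, that is, to the Dyson equation

$$M=(B-\zeta-V(M))^{-1}.\tag{2.5}$$

Equation (2.5) says that $(B-\zeta-V(M))M=I$, whereas

$$(B-\zeta-V(G))G=I-\Delta,\qquad\Delta:=(W+V(G))G.$$

We solve (2.5) in Section 5. In Section 6 we show that $\Delta$ is small and deduce that $G$ is close to $M$.

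## 3. Examples and remarks.

### 3.1. *The case of a constant variance profile.*

Take $\sigma_{ij}=1$, and put $c_n=N/n$, $m=\frac1N\operatorname{Tr}T$ and $\tilde m=\frac1n\operatorname{Tr}\tilde T$. The matrices $\Psi$ and $\tilde\Psi$ are then scalar. Identity (A.1) and analytic continuation give $\tilde m=c_nm-(1-c_n)/z$, so the system reduces to

$$m=\frac1N\operatorname{Tr}\left(\frac{AA^*}{1+c_nm}-z(1+c_nm)+1-c_n\right)^{-1}.$$

This is the finite-dimensional version of the equation of Dozier and Silverstein [7].

### 3.2. *Comparison with other proofs.*

The shortest route to Theorem 2.3 that we know how to extract from the literature also starts from (2.5), but it controls $\Delta$ through expectations. One truncates the entries, integrates by parts as if they were Gaussian, and bounds the resulting error by a higher-order Taylor or cumulant expansion. A variance estimate then allows one to factor $\mathbb E[V(G)G]$. In the real case, integration by parts produces a further term that must also be bounded.

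Here these steps are replaced by the exact identity (6.3) and the elementary bounds of Lemma 6.1. The identity holds for each realization and has no remainder or denominator. No Gaussian model or derivative of the resolvent appears. The only truncation is in a scalar law of large numbers, and concentration is needed only to obtain almost sure convergence. The matrix $A$ enters Section 6 solely through the fact that $B$ is Hermitian, which explains why it may be arbitrary.

For Theorem 2.2, the tree operator replaces the fixed-point iteration and the representation theory of matrix-valued Herglotz functions used in [11].

## 4. Application to digital communication: the mutual information.

For a noise variance $\rho>0$, the mutual information per receive antenna of the channel $\Sigma_n$ and its approximant are

$$C_n(\rho)=\frac1N\mathbb E\log\det\Big(I_N+\frac{\Sigma\Sigma^*}\rho\Big),\qquad\overline C_n(\rho)=\int_\rho^\infty\Big(\frac1\omega-\frac1N\operatorname{Tr}T(-\omega)\Big)d\omega.$$

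**Theorem 4.1.** *Under Assumptions A-1 and A-2, $C_n(\rho)-\overline C_n(\rho)\to0$ for every $\rho>0$. Moreover,*

$$\overline C_n(\rho)=\frac1N\log\det\Big(\frac{\Psi^{-1}}\rho+A\tilde\Psi A^*\Big)+\frac1N\log\det\frac{\tilde\Psi^{-1}}\rho-\frac\rho{nN}\sum_{i,j}\sigma_{ij}^2T_{ii}\tilde T_{jj},\tag{4.1}$$

*where all functions on the right are evaluated at $z=-\rho$.*

The proof is given in the Appendix.

## 5. Proof of Theorem 2.2.

### 5.1. *Existence.*

We build a tree of copies of $\mathbb C^p$. Start with a root copy. For every pair $(k,l)\in\{1,\dots,p\}^2$, attach a new copy by an edge of weight $\sqrt{s_{kl}}$, joining site $k$ of the parent to site $l$ of the child. Repeat this operation at every new copy. The copies are thus indexed by the finite words whose letters are pairs $(k,l)$.

On the orthogonal sum of all the copies, let $\mathbf H$ be the Hermitian matrix that equals $B$ within each copy, equals the edge weight between the two ends of each edge, and vanishes elsewhere. Each row has at most $2p+1$ nonzero entries, all taken from a finite set. Hence $\mathbf H$ is a bounded self-adjoint operator. Let $\mathbf H_0$ be the same operator with $B$ replaced by $0$ in the root copy only.

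Denote by $M$ and $M_0$ the $p\times p$ root blocks of $(\mathbf H-\zeta)^{-1}$ and $(\mathbf H_0-\zeta)^{-1}$. Removing the root from either operator leaves a direct sum of $p^2$ replicas of $\mathbf H$. The replica indexed by $(k,l)$ is joined to the root by a single edge, and so contributes $-s_{kl}M_{ll}\,e_ke_k^*$ to the Schur complement. Summing these contributions gives

$$M=(B-\zeta-V(M))^{-1},\qquad M_0=(-\zeta-V(M))^{-1}.\tag{5.1}$$

Split the sites of all copies into those with index $k\le N$ and those with index $k>N$. Both $\mathbf H$ and $\mathbf H_0$ have zero diagonal blocks for this splitting, so (2.4) applies to them.

Define $\psi_1,\dots,\psi_N,\tilde\psi_1,\dots,\tilde\psi_n$ to be the diagonal entries of $(\mathbf H_0^2-z)^{-1}$ at the root sites. They belong to $\mathcal S(\mathbb R^+)$ by the spectral theorem. Since $M_0$ is diagonal, (2.4) shows that the associated matrix $\Lambda$ equals $M_0^{-1}$. Then (5.1) reads $M=(B+\Lambda)^{-1}$ and $\Lambda=-\zeta-V(M)$. By Section 2.3, we have a solution of (2.1)–(2.2).

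Applying (2.4) to $\mathbf H$, we see that $T(z)$ and $\tilde T(z)$ are the compressions of $(\mathbf H^2-z)^{-1}$ to the first $N$ and the last $n$ root sites. The corresponding compressions of the spectral measure of $\mathbf H^2$ are the required measures $\mu$ and $\tilde\mu$.

The construction also yields

$$\|M\|\le\frac1{\operatorname{Im}\zeta},\qquad\|T(z)\|,\ \|\tilde T(z)\|\le\frac1{\operatorname{dist}(z,\mathbb R^+)}.$$

Finally, the diagonal entries of $\mathbf H^2$ are the squared norms of the rows of $\mathbf H$, so

$$\int\lambda\operatorname{Tr}\mu(d\lambda)=\int\lambda\operatorname{Tr}\tilde\mu(d\lambda)=\operatorname{Tr}AA^*+\frac1n\sum_{i,j}\sigma_{ij}^2.\tag{5.2}$$

### 5.2. *Uniqueness.*

Consider another solution in $\mathcal S(\mathbb R^+)^{N+n}$, with associated matrices $\Lambda'$ and $M'$. Take $\zeta=\mathbf i\eta$ with $\eta>\sqrt\kappa$. Every function in $\mathcal S(\mathbb R^+)$ has its value at $-\eta^2$ in $(0,\eta^{-2}]$. Thus $\mathbf i\Lambda'$ is real and diagonal, with entries at least $\eta$. It follows that $|x^*(B+\Lambda')x|\ge\eta\|x\|^2$ for all $x$, and hence $\|M'\|\le1/\eta$.

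Both $M$ and $M'$ satisfy (2.5), so

$$\|M-M'\|=\|M\,V(M-M')\,M'\|\le\kappa\eta^{-2}\|M-M'\|.$$

Therefore $M=M'$ and $\Lambda=\Lambda'$. The two solutions agree on $(-\infty,-\kappa)$, and by analyticity they agree everywhere. $\square$

## 6. Proof of Theorem 2.3.

In this section, $\zeta=\mathbf i\eta$ with $\eta^2\ge2\kappa$. In particular, all resolvents have norm at most $1/\eta\le1$. Put

$$\varepsilon_n=\kappa\big(9p^{-1/4}+2\tau(p^{1/4})\big),$$

which tends to zero by Assumption A-1.

### 6.1. *Evaluation of the error $\Delta$.*

**Lemma 6.1.** *Let $w=We_k$. For every deterministic vector $u$, and every deterministic matrix $C$ with $\|C\|\le1$,*

$$\mathbb E\|w\|^2\le\kappa,\qquad\mathbb E|w^*u|^2\le\frac\kappa p\|u\|^2,\tag{6.1}$$

$$\mathbb E|w^*Cw-V(C)_{kk}|\le\kappa\big(3p^{-1/4}+2\tau(p^{1/4})\big).\tag{6.2}$$

**Proof.** The coordinates $w_l$ are independent and centered, with variances $s_{kl}\le\kappa/p$. This gives (6.1). For (6.2), write

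$$w^*Cw-V(C)_{kk}=\sum_{l<m}\big(\bar w_lw_mC_{lm}+\bar w_mw_lC_{ml}\big)+\sum_l(|w_l|^2-s_{kl})C_{ll}.$$

The terms of the first sum are orthogonal in $L^2$. Its second moment is therefore at most $2(\kappa/p)^2\operatorname{Tr}CC^*\le2\kappa^2/p$, and its $L^1$ norm is at most $2\kappa p^{-1/4}$.

The nonzero terms of the second sum have the form $s_{kl}C_{ll}(|x_l|^2-1)$, where the $x_l$ are distinct entries of $(X_{ij})$. Split $|x_l|^2$ according to whether $|x_l|\le L$ or $|x_l|>L$, and center both parts. The first parts are independent with variances at most $L^2$, so they contribute at most $\kappa L/\sqrt p$ in $L^2$. The second parts contribute at most $2\kappa\tau(L)$ in $L^1$. Take $L=p^{1/4}$. $\square$

**Proposition 6.2.** *For every $k$ and every deterministic vector $v$ with $\|v\|\le1$,*

$$\mathbb E|e_k^*\Delta v|\le\varepsilon_n/\eta.$$

**Proof.** Let $w=We_k$, and let $W'$ be $W$ with its $k$th row and column set to zero. Since $W_{kk}=0$, we have $W=W'+we_k^*+e_kw^*$. The resolvent $G'=(B+W'-\zeta)^{-1}$ is independent of $w$, and

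$$G=G'-G'(we_k^*+e_kw^*)G.$$

Multiply by $w^*$ on the left and by $v$ on the right:

$$w^*Gv=w^*G'v-(w^*G'w)(e_k^*Gv)-(w^*G'e_k)(w^*Gv).$$

Since $e_k^*\Delta v=w^*Gv+V(G)_{kk}\,e_k^*Gv$, we obtain

$$e_k^*\Delta v=w^*G'v-(w^*G'e_k)(w^*Gv)+\big(V(G)_{kk}-w^*G'w\big)\,e_k^*Gv.\tag{6.3}$$

We bound the three terms in $L^1$, applying Lemma 6.1 conditionally on $W'$.

- By (6.1), the first term is at most $\sqrt{\kappa/p}\,/\eta$.
- We have $|w^*Gv|\le\|w\|/\eta$. By (6.1) and the Cauchy–Schwarz inequality, the second term is at most $\kappa/(\eta\sqrt p)$.
- We have $|e_k^*Gv|\le1/\eta$. Moreover, $|V(G)_{kk}-V(G')_{kk}|\le4\kappa/p$ by (2.3) and Proposition 2.1(1). By (6.2) with $C=G'$, the third term is at most $\kappa\big(7p^{-1/4}+2\tau(p^{1/4})\big)/\eta$.

Each of the first two bounds is at most $\kappa p^{-1/4}/\eta$, so the total is at most $\varepsilon_n/\eta$. $\square$

### 6.2. *Evaluation of the difference $G-M$.*

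Define

$$\delta=\sup_{\|U\|\le1}\mathbb E\Big|\frac1p\operatorname{Tr}(G-M)U\Big|,$$

where the supremum is over deterministic $p\times p$ matrices. Clearly $\delta\le2/\eta$.

**Proposition 6.3.** *We have $\delta\le2\varepsilon_n/\eta^2$.*

**Proof.** By (2.5), $G^{-1}-M^{-1}=W+V(M)$. Hence

$$G-M=-M(W+V(M))G=M\,V(G-M)\,G-M\Delta.$$

For $\|U\|\le1$, cyclicity of the trace gives

$$\frac1p\operatorname{Tr}(G-M)U=\frac1p\sum_kV(G-M)_{kk}\,(GUM)_{kk}-\frac1p\sum_ke_k^*\Delta\,(UMe_k).$$

In the first sum, $|(GUM)_{kk}|\le\eta^{-2}$, and $\mathbb E|V(G-M)_{kk}|\le\kappa\delta$ by (2.3) and the definition of $\delta$. In the second sum, $UMe_k$ is deterministic with norm at most $1/\eta$, so Proposition 6.2 applies. Taking the supremum over $U$, we get

$$\delta\le\frac{\kappa\delta}{\eta^2}+\frac{\varepsilon_n}{\eta^2}\le\frac\delta2+\frac{\varepsilon_n}{\eta^2}.\qquad\square$$

### 6.3. *End of the proof.*

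Take $U=\operatorname{diag}(U_n,0)$ and put

$$F_n=\frac1p\operatorname{Tr}(G-M)U=\frac{\mathbf i\eta}p\operatorname{Tr}\big(Q(-\eta^2)-T(-\eta^2)\big)U_n.$$

Proposition 6.3 gives $\mathbb EF_n\to0$. Changing one column of $Y$ changes $W$ by a matrix of rank at most 2, and so changes $F_n$ by at most $4/p$. By McDiarmid's inequality, the real and imaginary parts of $F_n$ each deviate from their mean by $t$ or more with probability at most $2e^{-nt^2/8}$. The Borel–Cantelli lemma shows that $F_n\to0$ almost surely.

Thus, on an event of probability one, the analytic functions $\frac1N\operatorname{Tr}(Q(z)-T(z))U_n$ tend to zero at $z=-\eta^2$ for every rational $\eta\ge\sqrt{2\kappa}$. They are bounded by $2/\operatorname{dist}(z,\mathbb R^+)$. By Vitali's theorem, they tend to zero locally uniformly on $\mathbb C-\mathbb R^+$. The choice $U=\operatorname{diag}(0,\tilde U_n)$ gives the statement for $\tilde Q$. $\square$

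## APPENDIX: PROOF OF THEOREM 4.1

### A.1. Convergence of $C_n-\overline C_n$ to zero.

Since $\log(1+\lambda/\rho)=\int_\rho^\infty\big(\omega^{-1}-(\lambda+\omega)^{-1}\big)d\omega$, Tonelli's theorem gives

$$C_n(\rho)-\overline C_n(\rho)=\int_\rho^\infty\frac1N\operatorname{Tr}\big(T(-\omega)-\mathbb EQ(-\omega)\big)\,d\omega.$$

Both $C_n$ and $\overline C_n$ are finite, because $\mathbb E\mathbb P_n$ and $\pi_n$ have finite first moments. The integrand tends to zero for each $\omega$, by Theorem 2.3 and bounded convergence. Its modulus is always at most $1/\omega$. For $\omega\ge2\kappa$, it is also at most $2(p/N)\varepsilon_n\omega^{-3/2}$, by Proposition 6.3 with $\eta=\sqrt\omega$. Since $(p/N)\varepsilon_n$ is bounded, dominated convergence concludes the proof.

### A.2. Proof of formula (4.1).

We use the fact that the right-hand side of (4.1) is stationary at the solution of the Dyson equation. This kind of argument appears in [8] for separable profiles.

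Let $\zeta=\mathbf i\sqrt\rho$, and recall that $M^{-1}=B+\Lambda$ with $\Lambda=-\zeta-V(M)$. Put $J=\operatorname{diag}(I_N,-I_n)$. Since $JB=-BJ$, we have $JM^{-1}+M^{-1}J=2J\Lambda$. Multiplying by $M$ and taking traces gives $\operatorname{Tr}J=\operatorname{Tr}J\Lambda M$. Moreover,

$$\operatorname{Tr}JV(M)M=\sum_{k,l}J_{kk}s_{kl}M_{kk}M_{ll}=0,$$

because $s_{kl}=s_{lk}$, and $J_{kk}=-J_{ll}$ whenever $s_{kl}\ne0$. Therefore

$$N-n=-\zeta\operatorname{Tr}JM=\rho\big(\operatorname{Tr}T(-\rho)-\operatorname{Tr}\tilde T(-\rho)\big).\tag{A.1}$$

Now set

$$\Phi(\rho)=\log\det\big(-\zeta^{-1}M^{-1}\big)+\tfrac12\operatorname{Tr}MV(M).$$

By the block determinant formula, the determinant equals

$$\det\big(\tilde\Psi^{-1}/\rho\big)\det\big(\Psi^{-1}/\rho+A\tilde\Psi A^*\big),$$

which is positive. The second term of $\Phi$ equals $-\frac\rho n\sum_{i,j}\sigma_{ij}^2T_{ii}\tilde T_{jj}$. Hence $\Phi(\rho)/N$ is the right-hand side of (4.1).

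Let a dot denote differentiation with respect to $\zeta$. Using (2.5) and the symmetry $\operatorname{Tr}\dot MV(M)=\operatorname{Tr}MV(\dot M)$, we obtain

$$\dot\Phi=-\frac p\zeta-\operatorname{Tr}M\big(I+V(\dot M)\big)+\operatorname{Tr}MV(\dot M)=-\frac p\zeta-\operatorname{Tr}M.$$

Since $\rho=-\zeta^2$, this and (A.1) give

$$\Phi'(\rho)=\frac12\Big(\operatorname{Tr}T(-\rho)+\operatorname{Tr}\tilde T(-\rho)-\frac p\rho\Big)=\operatorname{Tr}T(-\rho)-\frac N\rho.$$

As $\rho\to\infty$, we have $M\to0$ and $-\zeta^{-1}M^{-1}=I-\zeta^{-1}(B-V(M))\to I$, so $\Phi(\rho)\to0$. Integrating from $\rho$ to infinity yields $\Phi(\rho)=N\overline C_n(\rho)$. $\square$
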